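\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\fR}{\mathcal{R}}
\newcommand{\fZ}{\mathcal{Z}}

\title{Linear-time four-coloring on a pointer machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of coloring an $n$-vertex planar graph with four colors. Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup (2026) gave a combinatorial algorithm with running time $\fO(n \log n)$. They later reached $\fO(n)$ on the Word RAM, by using packed subproblems as array indices.

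We show that random access is not needed. A plane graph can be four-colored deterministically in $\fO(n)$ time on a \emph{pointer machine}, even one that has no arithmetic and stores only pointers and single bits.

The bottleneck is a sequence of $\Theta(\log n)$ Kempe changes, each of which depends on the previous ones and may recolor most of the graph. We split this sequence into two phases. In the first, many vertices are uncolored, but there are few changes, and we can treat each small region of the graph as a finite automaton. In the second, almost all regions are completely colored. We process them in lockstep, which lets us replace table lookups by batched operations on a trie.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Four Color Theorem, proved by Appel, Haken, and Koch~\cite{AH77,AHK77}, states that every planar graph has a proper vertex coloring with four colors. Finding such a coloring is one of the classical algorithmic problems on planar graphs. Robertson, Sanders, Seymour, and Thomas~\cite{RSST96} solved it in $\fO(n^2)$ time, and this bound stood for thirty years. Recently, Inoue, Kawarabayashi, Miyashita, Mohar, Thomassen, and Thorup~\cite{IKM26a} proved that every triangulation can be reduced at linearly many places at once, and derived a combinatorial $\fO(n \log n)$-time algorithm. In a second paper~\cite{IKM26b}, they obtained running time $\fO(n)$.

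The last improvement is tied to the \emph{Word RAM}. The algorithm encodes subproblems as $\Theta(\log n)$-bit integers and uses these as indices into precomputed arrays, which its authors name as the most important feature of the model for their purposes. A \emph{pointer machine} cannot compute addresses, and for some problems this is a provable disadvantage. For example, online nearest common ancestor queries take constant time on a RAM, but $\Omega(\log\log n)$ time on a pointer machine~\cite{HT84}.

For other problems, the gap between the two models has turned out to be avoidable. Buchsbaum, Georgiadis, Kaplan, Rogers, Tarjan, and Westbrook~\cite{BGK08} gave linear-time pointer algorithms for dominators, minimum spanning tree verification, and several related problems, where linear time had previously required a RAM. In those cases, the tables saved an inverse-Ackermann factor. In four-coloring they save a full logarithmic factor, and they are consulted in $\Theta(\log n)$ adaptive rounds. To our knowledge, no bound better than $\fO(n \log n)$ was known without random access. Can linear time be achieved with pointers alone?

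\paragraph{Setting.}
We use a restrictive kind of pointer machine, equivalent to Sch\"onhage's storage modification machine~\cite{Sch80}. The memory consists of records, each with a constant number of pointers and a constant number of bits. The machine has a constant number of pointer registers. In one step, it can:
\begin{itemize}[nosep]
\item create a record,
\item read or write a field of a record that a register points to, or
\item branch on a bit, or on the equality of two pointers.
\end{itemize}
There are no integers; a number has to be stored as a list of bits. A \emph{plane graph} is given by the cyclic lists of edges around its vertices.

\subsection{Results and techniques}

Our main result answers the question above.

\begin{restatable}{theorem}{restateMain}\label{p:main}
There is a deterministic pointer machine algorithm that four-colors any loopless plane graph with $n$ vertices and $\fO(n)$ edges in $\fO(n)$ time.
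\end{restatable}

The pointer machine used in~\cite{BGK08} is more generous: it also allows arithmetic and comparisons on data, though not on addresses. In that model, an embedding can be found in linear time with the algorithm of Hopcroft and Tarjan~\cite{HT74}. (Its bucket sort is indexed by vertex numbers, so the buckets can be attached to the vertices.)

\begin{corollary}
On a pointer machine with arithmetic, a simple planar graph given without an embedding can be four-colored deterministically in linear time.
\end{corollary}

\paragraph{Filling holes.}
The outer recursion is that of~\cite{IKM26a}. In its hard case, linearly many \emph{reducible configurations} are removed from the graph, and the rest is colored recursively. The resulting \emph{holes} then have to be filled. A constant number of well-chosen Kempe changes fills a constant fraction of them, so $\fO(\log n)$ changes suffice. Most of our work goes into performing these changes in linear total time. The terms in the following statement are defined in \cref{sec:prelims}.

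\begin{restatable}{theorem}{restateFill}\label{p:fill}
Let $G$ be a triangulation on $n$ vertices, and let $\fZ$ be a family of pairwise non-touching reducible configurations in $G$. In $\fO(n)$ time, a pointer machine can select $\fZ' \subseteq \fZ$ with $|\fZ \setminus \fZ'| = o(n)$ such that, given any coloring of $G - \bigcup \fZ'$, it can color $G$ in $\fO(n)$ further time.
\end{restatable}

Like~\cite{IKM26b}, we cut the graph into nested regions, the smallest of which can be described with $\Theta(\log n)$ bits, and we precompute answers for all such descriptions. This combination of decomposition and precomputation goes back to~\cite{ADKF70,GT85}. We represent a short bit string by a pointer into a trie. A function of \emph{one} string can then be evaluated by following a pointer. The difficulty is that a Kempe change needs to combine information from different regions.

\paragraph{Two phases.}
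A pointer machine can combine pairs of strings in constant amortized time if it receives many pairs at once. Batching of this kind appears in Sch\"onhage's multiplication algorithm~\cite{Sch80} and in~\cite{BGK08}. However, a good Kempe change is found with the method of conditional expectations, which makes its decisions one at a time. The counters used by this method are also the main obstacle in~\cite{IKM26b}.

We observe that the sequential decisions and the full logarithmic speedup are never needed in the same place. During the first $\fO(\log\log n)$ changes, there are holes everywhere, but a much smaller speedup is enough. We can therefore afford to communicate with each region bit by bit (\cref{sec:many}). Afterwards, holes are so rare that every region containing one can be handled explicitly. The other regions take no part in the decisions. They only have to report connectivity and apply swaps, and this can be batched (\cref{sec:few}).

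From~\cite{IKM26a}, we use as a black box only a graph-theoretic existence statement, whose proof is computer-assisted. We reprove the algorithmic steps that we take from that paper, since we need to check that they work in our model (\cref{sec:epochs,sec:main} and Appendix~\ref{sec:cycles}).

\subsection{Outlook to weaker models}

Our algorithm still uses precomputation, in the form of a trie with $\fO(\sqrt{n})$ nodes, and many regions may point to the same node. We do not know whether linear time is possible if the in-degree of every record has to be bounded as well. As in~\cite{IKM26a}, the constants in our analysis are far too large for practical use.

\section{Preliminaries}\label{sec:prelims}

All running times refer to the pointer machine without arithmetic, unless stated otherwise. Logarithms have base two. We assume that $n$ exceeds a sufficiently large constant, since smaller graphs can be colored by brute force, and we omit the rounding of parameters.

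A \emph{coloring} is a proper vertex coloring with colors $1,2,3,4$. A \emph{triangulation} is a simple graph embedded in the sphere such that all faces are triangles. Two subgraphs \emph{touch} if they share a vertex or are joined by an edge. A cycle in a triangulation is \emph{obstructing} if it has length three or four and at least one vertex on each side, or length five and at least two vertices on each side.

\paragraph{Kempe changes.}
A \emph{pairing} is one of the three partitions of the colors into two pairs. Let $H$ be a partially colored graph and let $\pi$ be a pairing. Keep only the colored vertices, and only those edges whose two end colors form a pair of $\pi$. The components of the resulting graph are the \emph{$\pi$-chains} of $H$. To \emph{swap} a chain is to replace the color of each of its vertices by its partner under $\pi$. A \emph{Kempe change} chooses a pairing $\pi$ and swaps some set of $\pi$-chains. This keeps the coloring proper.

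\paragraph{Reducible configurations.}
A \emph{configuration} is a connected plane graph with triangular inner faces, together with a prescribed degree for each vertex. A copy of it in a triangulation $G$ is a subgraph that is embedded in the same way, whose inner faces are faces of $G$, and whose vertices have the prescribed degrees in $G$. (See~\cite{IKM26a} for an additional local condition at cut vertices.) The \emph{ring} of an induced copy is the closed walk that surrounds it, passing through its neighbors.

\begin{theorem}[{\cite{IKM26a}, as restated in \cite{IKM26b}}]\label{p:structure}
There are a constant $\varepsilon > 0$ and a finite set $\fD$ of configurations such that every sufficiently large triangulation on $n$ vertices contains
\begin{enumerate}[nosep,label=(\alph*)]
\item at least $\varepsilon n$ pairwise non-touching induced copies of members of $\fD$, or
\item at least $\varepsilon n$ pairwise non-touching obstructing cycles.
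\end{enumerate}
All vertices of these copies or cycles have degree at most $12$. The members of $\fD$ are D-reducible, with ring size at most $18$ and reducibility level at most $25$.
\end{theorem}

By a \emph{reducible configuration}, we mean an induced copy of a member of $\fD$ whose vertices have degree at most $12$. Suppose that $G$ is colored except for some pairwise non-touching reducible configurations, which we call \emph{holes}. The last sentence of \cref{p:structure} provides the following. Each hole has a \emph{level} in $\{0,\dots,25\}$, which depends only on the member of $\fD$ and the colors along the ring. A hole of level zero can be \emph{filled}, that is, the coloring extends to it. For a hole of positive level, some Kempe change decreases the level. Note that filling a hole does not affect the ring of any other hole.

\subsection{Strings as pointers}

A \emph{word} is a bit string of length at most $\frac12 \log n$. We build the complete binary trie of all words, which has $\fO(\sqrt{n})$ nodes, and represent a word by a pointer to its node. Appending a bit, and reading or removing the last bit, take constant time.

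For any constant number of polynomial-time functions from words to words, we let each node point to its images. This takes $\sqrt{n} \log^{\fO(1)} n$ time. Parameters such as $\log n$ are obtained by counting the vertices with a binary counter, in $\fO(n)$ time.

Let $\ell = (\log n)/C$, where the constant $C$ is large enough that all strings of length $\fO(\ell)$ below are words. We use self-delimiting encodings, so a concatenation of words can be parsed.

\begin{observation}\label{p:message}
Let $f$ be a fixed polynomial-time function that maps a \emph{state} and a \emph{message} to a new state and a \emph{reply}, all of length $\fO(\ell)$. If states are represented as words, and messages and replies as lists of bits, then $f$ can be evaluated in time linear in the lengths of the message and the reply, plus a constant.
\end{observation}
\begin{proof}
Append the message to the state, follow the pointer for $f$, and remove the reply from the end of the result.
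\end{proof}

A \emph{word operation} applies a fixed polynomial-time function to a constant number of words of length $\fO(\ell)$ and returns such a word. We can perform word operations efficiently in large batches.

\begin{lemma}\label{p:batch}
Consider a collection of independent processes, whose steps are pointer machine steps or word operations. If each process makes at most $t$ steps, and they make $T$ steps in total, then they can be executed in $\fO(T + t \sqrt{n} \log n)$ time.
\end{lemma}
\begin{proof}
We advance all unfinished processes by one step at a time. A word operation consists of a constant number of concatenations, followed by a function of a single word. It thus suffices to serve $k$ requests of the form $(x,y) \mapsto xy$ in $\fO(k + \sqrt{n} \log n)$ time.

Add each request $(x,y)$ to a list stored at the node $x$. Then do the following for each node $x$. Traverse the subtree of $x$, and simultaneously make the same moves starting from the root. When the first traversal is at $xy$, the second is at $y$; store a pointer to $xy$ in the node $y$. Now every request in the list of $x$ can be answered in constant time. The sizes of all subtrees sum to $\fO(\sqrt{n} \log n)$.
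\end{proof}

\subsection{The region hierarchy}

A \emph{region} of a triangulation $G$ is a set $R$ of faces, not necessarily connected. Let $G[R]$ consist of the vertices and edges of these faces. A vertex or edge is on the \emph{boundary} of $R$ if it is incident to a face in $R$ and to a face outside $R$. We write $\partial R$ for the set of boundary vertices. Every boundary vertex is an end of a boundary edge.

Our decomposition is based on Frederickson's $r$-divisions.

\begin{lemma}[\cite{Fre87}]\label{p:division}
Let $H$ be a simple planar graph with $m$ vertices, $b$ of which are marked, and let $r$ exceed a suitable constant. In $\fO(m \log m)$ time on a RAM, we can find $\fO(1 + m/r + b/\sqrt{r})$ sets of at most $r$ vertices each, such that every vertex and every edge lies within some set, and every set has $\fO(\sqrt{r})$ vertices that are marked or belong to another set.
\end{lemma}

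The original statement has no marks. Its proof ends with a phase that uses the separator theorem~\cite{LT79} to split a set with $s$ shared vertices into $\fO(1 + s/\sqrt{r})$ sets with $\fO(\sqrt{r})$ shared vertices each. Counting marked vertices as shared in that phase gives the version above.

A pointer machine can simulate this algorithm in $m \log^{\fO(1)} m$ time, by keeping the RAM memory in a trie and doing arithmetic bit by bit. We absorb the overhead by first contracting the graph, an idea also used in~\cite{Fre87}.

\begin{lemma}\label{p:split}
There is a constant $c$ such that the following holds. Let $R$ be a region with $m$ faces and $b$ boundary edges, let $y \ge \log^c (m+1)$, and let $r \ge cy$. In $\fO(m + (b+1)y)$ time, we can partition $R$ into $\fO(1 + m/r + b\sqrt{y/r})$ regions, each with at most $r$ faces and $\fO(\sqrt{yr})$ boundary edges.
\end{lemma}
\begin{proof}
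The faces of $R$ induce a subgraph of the dual of $G$, with maximum degree three. Take a rooted spanning tree of each component. Select the root and every $y$th node on the Euler tour, counting with a list of length $y$. Then also select every node that has selected nodes in at least two of its child subtrees. The \emph{clusters} are the single selected nodes and the components that remain of the trees when the selected nodes are deleted.

A component of the latter kind has one selected neighbor above it and at most one below it. Hence the tour covers it with at most two stretches of fewer than $y$ nodes. So all clusters are connected and have at most $2y$ faces, and there are $\fO(1 + b + m/y)$ of them.

Contract the clusters, remove loops and parallel edges, and mark the clusters that are incident to a boundary edge of $R$. Apply \cref{p:division} with parameter $r/(2y)$. For large enough $c$, the simulation stays within the time bound. Assign each cluster to one of the sets containing it. This yields the claimed number of regions, each with at most $r$ faces.

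Each boundary edge of a new region is incident to a cluster of the corresponding set that is marked or shared. There are $\fO(\sqrt{r/y})$ such clusters, each with $\fO(y)$ incident edges.
\end{proof}

\begin{lemma}\label{p:hierarchy}
Let $r_i = \ell^{1+i/10}$. Given a triangulation on $n$ vertices, we can compute in $\fO(n)$ time partitions $\fR_0, \fR_1, \dots, \fR_{11}$ of its faces such that:
\begin{enumerate}[nosep,label=(\alph*)]
\item $\fR_i$ consists of $\fO(n/r_i)$ regions with at most $r_i$ faces each.
\item Each $R \in \fR_i$ satisfies $|\partial R| \le \ell^{0.01} \sqrt{r_i}$.
\item For $i \ge 1$, each $R \in \fR_i$ is the union of $\fO(\ell^{0.1})$ regions of $\fR_{i-1}$, called its \emph{children}.
\end{enumerate}
\end{lemma}
\begin{proof}
First apply \cref{p:split} to the set of all faces, with $y = \log^c(2n)$ and $r = y \log^6 n$. This gives regions with $\log^{\fO(1)} n$ faces each. Their number and their total number of boundary edges are both $\fO(n/\log^3 n)$.

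From now on, we can use $y = (\log\log n)^{c+1} = \ell^{o(1)}$. Splitting the regions above with $r = r_{11}$ gives $\fR_{11}$, which has $\fO(n/\log^3 n + n/r_{11}) = \fO(n/r_{11})$ regions. For $i = 11, \dots, 1$, split each region of $\fR_i$ with $r = r_{i-1}$ to obtain $\fR_{i-1}$. A region of $\fR_i$ has $\fO(\sqrt{y r_i})$ boundary edges, which implies (b). Its number of children is
\[ \fO\bigl(1 + r_i/r_{i-1} + \sqrt{y r_i} \cdot \sqrt{y/r_{i-1}}\bigr) = \fO(\ell^{0.1} + y \ell^{0.05}) = \fO(\ell^{0.1}). \]
This proves (c), and (a) follows by induction. Each partition is computed in $\fO(n)$ time.
\end{proof}

We call the regions of $\fR_0$ \emph{small} and those of $\fR_{11}$ \emph{large}. The sets $\partial R$ of all regions are found in $\fO(n)$ time by scanning the faces around each vertex. By \cref{p:hierarchy},
\begin{equation}\label{eq:boundaries}
\sum_{i=0}^{11} \sum_{R \in \fR_i} |\partial R| = \fO(n/\ell^{0.49}) \qquad\text{and}\qquad \sum_{R \in \fR_{11}} |\partial R| = \fO(n/\ell^{1.04}).
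\end{equation}

\section{Kempe changes with many holes}\label{sec:many}

In this section, we reduce the number of holes from $\fO(n)$ to $n/\ell^4$. We first describe which Kempe changes to make (\cref{sec:epochs}), and then speed them up (\cref{sec:automata}).

\subsection{A simple algorithm with linear time per change}\label{sec:epochs}

The following procedure is the derandomized algorithm of~\cite{IKM26a}, phrased with integer weights. An \emph{epoch} fills all holes of level zero, declares all other holes \emph{active}, and then performs $25$ \emph{rounds}. A round has three steps.

\begin{enumerate}[label=(\arabic*)]
\item\label{step:request} Each active hole picks a \emph{request}. This is a pairing, together with a choice of ``swap'' or ``keep'' for each chain of that pairing that meets the ring, such that following these choices decreases the level of the hole. Let $\pi$ be a most frequently requested pairing. Deactivate the holes that requested another one.
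\item\label{step:vote} Decide the $\pi$-chains one by one, in any order. The \emph{weight} of an active hole is $2^d$, where $d$ is the number of already decided chains that meet its ring. To decide a chain, compare the total weight of the active holes that want to swap it with that of the active holes that want to keep it. Follow the heavier side, keeping the chain in case of a tie, and deactivate the holes on the other side.
\item\label{step:swap} Perform the chosen swaps, and fill all holes of level zero.
\end{enumerate}

Note that a chain that meets no ring is never swapped.

\begin{lemma}[\cite{IKM26a}]\label{p:epoch}
An epoch fills at least a constant fraction of the holes.
\end{lemma}
\begin{proof}
Suppose a round starts with $a$ active holes. After step~\ref{step:request}, the total weight of the active holes is at least $a/3$. It does not decrease in step~\ref{step:vote}, because each decision doubles the weights on the heavier side. No weight exceeds $2^{18}$. Hence at least $pa$ holes stay active, where $p = 1/(3 \cdot 2^{18})$, and all their levels decrease.

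So the number of holes that are active or were filled in this epoch retains at least a fraction $p$ of its value in each round. After $25$ rounds, no unfilled hole is active. Thus at least a fraction $p^{25}$ of the holes has been filled.
\end{proof}

\begin{observation}\label{p:explicit}
Suppose that for each pairing $\pi$ we have a graph of size at most $s$ that contains all ring vertices, and in which two ring vertices are connected if and only if they lie in the same $\pi$-chain. Given also the ring colors of the $h$ holes, steps~\ref{step:request} and~\ref{step:vote} take $\fO(s+h)$ time.
\end{observation}
\begin{proof}
Use graph search to give each vertex a pointer to its component. Each hole finds a request by trying a constant number of options, and adds itself to a list at each of its at most $18$ chains. Weights are bounded by a constant, so they can be added and compared in unary.
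\end{proof}

\subsection{Small regions as automata}\label{sec:automata}

Let $G$ and $\fZ$ be as in \cref{p:fill}, and compute the hierarchy of \cref{p:hierarchy}. In this subsection, a \emph{boundary vertex} is a boundary vertex of some small region. Let $\fZ'$ consist of the members of $\fZ$ that contain no boundary vertex. By \eqref{eq:boundaries}, we have $|\fZ \setminus \fZ'| = o(n)$.

Now suppose that $G - \bigcup \fZ'$ is colored, so that the holes are the members of $\fZ'$. All boundary vertices are colored. Since a hole is connected, all faces incident to it belong to one small region $R$, and its ring lies in $G[R]$. We say that $R$ \emph{owns} the hole.

\paragraph{Encoding.}
We describe each small region $R$ by a single word, its \emph{state}. The plane graph $G[R]$ is encoded following Tur\'an~\cite{Tur84}. Walk around a spanning tree of each component. Write a round bracket for each traversal of a tree edge and a square bracket for each end of a non-tree edge; the bracket is opening when the edge is met for the first time, and closing otherwise. By planarity, both kinds of brackets are properly nested. The string therefore determines $G[R]$ with its cyclic edge orders, and it numbers the vertices by first visit.

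For each vertex, we add a constant number of bits. They give its color, tell whether it is in $\partial R$, and, if it lies in a hole, name the member of $\fD$ and the corresponding vertex in it. The state has length $\fO(\ell)$. One scan of all adjacency lists yields the cyclic edge orders of all graphs $G[R]$, so all states are built in $\fO(n)$ time. Each small region also keeps a list of its vertices in the order of the numbering, so its colors can be read back in $\fO(\ell)$ time.

Number $\partial R$ in the same order. We describe a partition of a numbered set by its \emph{label array}, whose $j$th entry is the smallest index in the class of $j$. A label array for $\partial R$ has $\fO(|\partial R| \log \ell) = o(\ell)$ bits.

\begin{lemma}\label{p:many}
After $\fO(n)$ preprocessing time, a round can be performed on the states in $\fO(n/\ell^{0.4})$ time, regardless of the number of holes.
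\end{lemma}
\begin{proof}
We let the state of $R$ additionally hold three label arrays for $\partial R$, the request and the activity flag of each hole that $R$ owns, and for each vertex the decision made for its chain, if any. This is still $\fO(\ell)$ bits. We interact with the states only through \cref{p:message}.

First, do the following for each pairing $\pi$. Ask each small region $R$ for the label array of the partition of $\partial R$ by the $\pi$-chains of $G[R]$. Translate the labels to vertices, using a trie of depth $\fO(\log \ell)$ stored with $R$, and join each vertex of $\partial R$ to its label by an edge. A path in $G$ between two boundary vertices splits at boundary vertices into paths within single regions. Hence the components of the graph just built are the intersections of the $\pi$-chains of $G$ with the set of boundary vertices. Find these components.

Next, send to each $R$ the label array of the partition of $\partial R$ by the $\pi$-chains of $G$. To compute it, scan $\partial R$ and temporarily store at each component the first index at which it was seen. The state of $R$ now determines which vertices of $G[R]$ lie in a common chain of $G$. In the same scan, we build for each component a list of the regions it meets, with one index into $\partial R$ for each region $R$.

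For step~\ref{step:request}, each region picks the requests of its active holes and replies with the number of requests for each pairing. We add these numbers up and announce the winning pairing $\pi$ to all regions.

For step~\ref{step:vote}, we first decide the $\pi$-chains that contain a boundary vertex, one after the other. If such a chain meets $G[R]$, then it meets $\partial R$, so all regions that own an affected hole are on its list. We send the stored index to each of these regions, and it replies with the two total weights of its own holes. We add up the replies, decide, and send the decision to the same regions. Every remaining chain lies within a single region and meets only rings of holes owned by that region. One more message to each region makes it decide these chains and carry out step~\ref{step:swap}.

All state transitions are computable in polynomial time. Each index and each number in a reply has $\fO(\log \ell)$ bits, and adding $k$ such numbers with a binary counter takes $\fO(k \log \ell)$ time. By \eqref{eq:boundaries}, the total time is
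\[ \sum_{R \in \fR_0} \fO\bigl((1 + |\partial R|) \log \ell\bigr) = \fO(n/\ell^{0.4}). \qedhere \]
\end{proof}

Starting an epoch takes one message per region. By \cref{p:epoch}, $\fO(\log\log n)$ epochs shrink the number of holes by a factor of $\ell^4$, so we obtain:

\begin{corollary}\label{p:phase-one}
In $\fO(n)$ time, we can reduce the number of holes to at most $n/\ell^4$.
\end{corollary}

\section{Kempe changes with few holes}\label{sec:few}

We now complete the proof of the following theorem.

\restateFill*

After \cref{p:phase-one}, up to $\Theta(\log n)$ rounds remain, so we have $\fO(n/\ell)$ time for each. This allows only a constant number of steps per small region, which is not enough to send one bit per boundary vertex. We therefore pass whole words up and down the hierarchy.

Call a large region \emph{open} if one of its small regions owns a hole at the end of the first phase, and \emph{closed} otherwise. The open regions have at most $r_{11} \cdot n/\ell^4 = \fO(n/\ell)$ faces in total. Call a vertex \emph{explicit} if it belongs to an open region or to the boundary of a large region. By \eqref{eq:boundaries}, there are $\fO(n/\ell)$ explicit vertices, and they include all holes and their rings. We read their colors from the states once, and from then on store them at the vertices. The small regions inside closed regions keep their states.

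\subsection{Packed arrays}

Let $\beta = \ell^{0.9}$. A \emph{packed array} has $\ell^{\fO(1)}$ entries of $\fO(\log \ell)$ bits each. It is stored as a list of \emph{blocks}. Each block is a word that holds $\beta$ consecutive entries (possibly fewer in the last block) and the index of the first of them. All steps counted in the next two lemmas are pointer machine steps or word operations.

\begin{lemma}\label{p:gather}
Given packed arrays $A$ and $J$ with at most $w$ blocks each, we can compute the packed array $A \circ J$ in $\fO(w^2)$ steps. Its $j$th entry is $A[J[j]]$, or zero if $J[j]$ exceeds the length of $A$.
\end{lemma}
\begin{proof}
For each block of $J$, start with an all-zero output block and go through the blocks of $A$. One word operation on these three blocks copies all entries that are found in the current block of $A$.
\end{proof}

\begin{lemma}\label{p:merge}
Let $L$ be a packed label array with at most $w$ blocks, and let $E$ be a word holding at most $\beta$ pairs of indices. In $\fO(w)$ steps, we can update $L$ by merging, for each pair in $E$, the classes of its two indices.
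\end{lemma}
\begin{proof}
With one pass over $L$, compute a word $E'$ that holds the pairs $(L[j], L[k])$ for $(j,k) \in E$. View $E'$ as a graph on the labels. In a second pass, replace each label by the smallest label in its component of that graph. Both passes take one word operation per block.
\end{proof}

\subsection{Passing information through the hierarchy}

Let $R \in \fR_i$ with $i \ge 1$ be contained in a closed region. Its \emph{interface} $I(R)$ is the union of the sets $\partial R'$ over its children $R'$. Observe that $\partial R \subseteq I(R)$. We number $I(R)$ so that $\partial R$ comes first, and use this prefix as the numbering of $\partial R$. For each child $R'$, we store a packed array $M_{R'}$ that maps the index of a vertex in $\partial R'$ to its index in $I(R)$. We also store the label array of the partition of $I(R)$ into singletons. By \eqref{eq:boundaries}, all these arrays can be written bit by bit in $\fO(n)$ time.

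\begin{lemma}\label{p:passes}
For a given pairing $\pi$, each of the following tasks takes $\fO(n/\ell)$ time in total over all closed regions $R$.
\begin{enumerate}[nosep,label=(\alph*)]
\item\label{task:up} Compute the partition of $\partial R$ by the $\pi$-chains of $G[R]$.
\item\label{task:down} Given a union of classes of this partition, swap in the states exactly those $\pi$-chains of $G[R]$ that meet it.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{task:up}, we work bottom-up. For each region $R$ inside a closed region, we compute the packed label array $B_R$ of the partition of $\partial R$ by the $\pi$-chains of $G[R]$. If $R$ is small, this is one word operation on its state.

Otherwise, we first compute the label array $L_R$ of the corresponding partition of $I(R)$, starting from singletons. For each child $R'$, compute $N = M_{R'} \circ B_{R'}$, and merge the classes of $M_{R'}[j]$ and $N[j]$ for all $j$, one block at a time, using \cref{p:merge}. This is correct because a path in $G[R]$ between two interface vertices splits at interface vertices into paths within single children. Since $\partial R$ comes first in the numbering, $B_R$ is a prefix of $L_R$. Finally, we read the arrays $B_R$ of the closed regions bit by bit and translate the labels to vertices.

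For \ref{task:down}, we first run \ref{task:up} and then work top-down. Each region $R$ receives a packed bit array $S_R$ that tells which vertices of $\partial R$ are to change their color. For the closed regions, we write these arrays bit by bit. If $R$ is not small, it computes $S = S_R \circ L_R$ and passes $S_{R'} = S \circ M_{R'}$ to each child $R'$. A small region uses one word operation to swap those $\pi$-chains of $G[R]$ that contain a vertex flagged in $S_R$.

To see that this is correct, consider a $\pi$-chain $K$ of $G[R]$, where $R$ lies in the closed region $R^*$. If $K$ meets $\partial R$, then all its vertices must behave like any one of its vertices in $\partial R$, and their label in $L_R$ is the index of such a vertex. Otherwise, $K$ is an entire chain of $G$ that avoids $\partial R^*$, so it must not be swapped. In this case, the label of its interface vertices exceeds $|\partial R|$, and their entries in $S$ are indeed zero.

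We now bound the running time. Each small region makes a constant number of steps, which is $\fO(n/\ell)$ in total. For $R \in \fR_i$ with $i \ge 1$, \cref{p:hierarchy} gives
\[ |I(R)| = \fO\bigl(\ell^{0.1} \cdot \ell^{0.01} \sqrt{r_{i-1}}\bigr) = \fO(\ell^{0.56 + i/20}). \]
All arrays handled by $R$ have at most $w = \lceil |I(R)|/\beta \rceil$ blocks, so $R$ makes $\fO(\ell^{0.1} w^2)$ steps by \cref{p:gather,p:merge}. There are two cases.
\begin{itemize}
\item If $1 \le i \le 6$, then $|I(R)| = \fO(\ell^{0.86})$ and $w = 1$. There are $\fO(n/\ell^{1.1})$ such regions, so they make $\fO(n/\ell)$ steps in total.
\item If $7 \le i \le 11$, then $w = \fO(\ell^{0.21})$, and $R$ makes $\fO(\ell^{0.52})$ steps. There are $\fO(n/\ell^{1.7})$ such regions, so they make $\fO(n/\ell^{1.18})$ steps in total.
\end{itemize}
The regions of one partition $\fR_i$ are independent processes, and each makes $\fO(\ell)$ steps. By \cref{p:batch}, executing them takes $\fO(n/\ell + \sqrt{n} \log^2 n) = \fO(n/\ell)$ time. Reading and writing the arrays of the closed regions takes $\fO(\log \ell)$ time per boundary vertex, which is also $\fO(n/\ell)$ in total by \eqref{eq:boundaries}.
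\end{proof}

\begin{lemma}\label{p:few}
After the first phase and $\fO(n)$ further preprocessing time, each round can be performed in $\fO(n/\ell)$ time.
\end{lemma}
\begin{proof}
For each pairing $\pi$, build a graph $H_\pi$ on the colored explicit vertices. It contains every edge of an open region whose end colors form a pair of $\pi$. For each closed region $R$, it further contains a star on each class of the partition of $\partial R$ from \cref{p:passes}\ref{task:up}. The graph $H_\pi$ has size $\fO(n/\ell)$, and two of its vertices are connected if and only if they lie in the same $\pi$-chain of $G$.

All rings are explicit, so \cref{p:explicit} carries out steps~\ref{step:request} and~\ref{step:vote} in $\fO(n/\ell)$ time. Every chain to be swapped meets a ring, and thus corresponds to a component of $H_\pi$. We recolor its explicit vertices directly. Its part within a closed region $R$ is a union of chains of $G[R]$ that meet $\partial R$, so \cref{p:passes}\ref{task:down} updates the states accordingly. Filling holes only involves explicit vertices that lie in no closed region.
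\end{proof}

\begin{proof}[Proof of \cref{p:fill}]
Choose $\fZ'$ as in \cref{sec:automata}. Given a coloring of $G - \bigcup \fZ'$, apply \cref{p:phase-one}. Then run epochs with \cref{p:few} until no hole is left. By \cref{p:epoch}, there are $\fO(\log n)$ epochs, and each takes $\fO(n/\ell) = \fO(n/\log n)$ time. Finally, read the colors of the closed regions from the states in $\fO(n)$ time.
\end{proof}

\section{Four-coloring in linear time}\label{sec:main}

It remains to assemble the recursion. Case (b) of \cref{p:structure} is handled in linear time already in~\cite{IKM26a}. We use the following version, which we prove for our model in Appendix~\ref{sec:cycles}.

\begin{restatable}{lemma}{restateCycles}\label{p:cycles}
Suppose we are given a triangulation $G$ on $n$ vertices and $\Omega(n)$ vertex-disjoint induced obstructing cycles. In $\fO(n)$ time, we can compute a loopless plane graph $G'$ with $n - \Omega(n)$ vertices, such that any coloring of $G'$ can be turned into a coloring of $G$ in $\fO(n)$ time.
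\end{restatable}

\restateMain*
\begin{proof}
First turn the input into a triangulation $G$ on the same vertex set: remove parallel edges, connect the components, and add diagonals. The standard linear-time procedure for this~\cite[Chapter~8]{MN99} only scans adjacency lists and marks the neighbors of the current vertex, so it runs on our machine.

Next, list all reducible configurations, and all induced obstructing cycles whose vertices have degree at most $12$. These are connected subgraphs of constant size on vertices of bounded degree, so those through a given vertex can be found in constant time. Being obstructing is a local property here. A triangle is obstructing unless it bounds a face. An induced $4$-cycle is always obstructing. An induced $5$-cycle is obstructing unless all edges that leave it on one side end in the same vertex.

From each of the two lists, greedily select a maximal pairwise non-touching family, and take the larger family. We claim that it has size $\Omega(n)$. If an obstructing cycle has a chord, then the chord splits one of its sides in two. One of the two parts contains a vertex, and is therefore bounded by a shorter obstructing cycle. So we may assume that the cycles in \cref{p:structure}(b) are induced, and one of our lists contains $\varepsilon n$ pairwise non-touching members. Each of these touches a greedily selected member, and each selected member touches only $\fO(1)$ of them. This proves the claim.

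If the family consists of configurations, apply \cref{p:fill}, coloring $G - \bigcup \fZ'$ recursively. Otherwise, apply \cref{p:cycles}, coloring $G'$ recursively. In both cases, the running time satisfies $T(n) \le T((1-\delta) n) + \fO(n)$ for some constant $\delta > 0$, and so $T(n) = \fO(n)$.
\end{proof}

\begin{thebibliography}{ADKF70}

\bibitem[ADKF70]{ADKF70}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Farad\v{z}ev.
On economical construction of the transitive closure of a directed graph.
\emph{Soviet Mathematics Doklady}, 11:1209--1210, 1970.

\bibitem[AH77]{AH77}
K.~Appel and W.~Haken.
Every planar map is four colorable. Part I: Discharging.
\emph{Illinois Journal of Mathematics}, 21(3):429--490, 1977.

\bibitem[AHK77]{AHK77}
K.~Appel, W.~Haken, and J.~Koch.
Every planar map is four colorable. Part II: Reducibility.
\emph{Illinois Journal of Mathematics}, 21(3):491--567, 1977.

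\bibitem[BGK$^+$08]{BGK08}
A.~L. Buchsbaum, L.~Georgiadis, H.~Kaplan, A.~Rogers, R.~E. Tarjan, and J.~R. Westbrook.
Linear-time algorithms for dominators and other path-evaluation problems.
\emph{SIAM Journal on Computing}, 38(4):1533--1573, 2008.

\bibitem[Bir13]{Bir13}
G.~D. Birkhoff.
The reducibility of maps.
\emph{American Journal of Mathematics}, 35(2):115--128, 1913.

\bibitem[Fre87]{Fre87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
\emph{SIAM Journal on Computing}, 16(6):1004--1022, 1987.

\bibitem[GT85]{GT85}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{Journal of Computer and System Sciences}, 30(2):209--221, 1985.

\bibitem[HT74]{HT74}
J.~Hopcroft and R.~E. Tarjan.
Efficient planarity testing.
\emph{Journal of the ACM}, 21(4):549--568, 1974.

\bibitem[HT84]{HT84}
D.~Harel and R.~E. Tarjan.
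Fast algorithms for finding nearest common ancestors.
\emph{SIAM Journal on Computing}, 13(2):338--355, 1984.

\bibitem[IKM$^+$26a]{IKM26a}
Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen, and M.~Thorup.
The Four Color Theorem with linearly many reducible configurations and near-linear time coloring.
In \emph{FOCS}, 2026. arXiv:2603.24880.

\bibitem[IKM$^+$26b]{IKM26b}
Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, C.~Thomassen, and M.~Thorup.
Four-coloring planar graphs in linear time.
arXiv:2610.39753, 2026.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM Journal on Applied Mathematics}, 36(2):177--189, 1979.

\bibitem[MN99]{MN99}
K.~Mehlhorn and S.~N\"aher.
\emph{LEDA: A Platform for Combinatorial and Geometric Computing}.
Cambridge University Press, 1999.

\bibitem[RSST96]{RSST96}
N.~Robertson, D.~P. Sanders, P.~Seymour, and R.~Thomas.
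Efficiently four-coloring planar graphs.
In \emph{STOC}, pages 571--575, 1996.

\bibitem[Sch80]{Sch80}
A.~Sch\"onhage.
Storage modification machines.
\emph{SIAM Journal on Computing}, 9(3):490--508, 1980.

\bibitem[Tur84]{Tur84}
G.~Tur\'an.
On the succinct representation of graphs.
\emph{Discrete Applied Mathematics}, 8(3):289--294, 1984.

\end{thebibliography}

\appendix

\section{Reducing obstructing cycles}\label{sec:cycles}

This appendix contains the proof of the following lemma.

\restateCycles*

We start with the classical argument for a single cycle, which is due to Birkhoff~\cite{Bir13} and was used algorithmically in~\cite{RSST96}. Let $v_0 v_1 \dots v_{k-1}$ be a cycle with $k \le 5$, one side of which is empty. A \emph{patch} modifies the empty side in one of three ways: it adds a (possibly empty) set of non-crossing chords, it identifies two non-consecutive vertices, or, only if $k = 5$, it adds one vertex adjacent to the whole cycle. The patch \emph{admits} a coloring of the cycle if that coloring arises from a coloring of the patched cycle.

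\begin{lemma}\label{p:patch}
Let $H$ be a loopless plane graph whose outer face is bounded by an induced cycle of length $k \le 5$. Then there is a patch such that every coloring it admits extends to $H$.
\end{lemma}
\begin{proof}
We consider colorings of the cycle up to a permutation of the colors, and write them as strings. Let $\Phi$ be the set of those that extend to $H$. Applying a patch in the outer face of $H$ gives a loopless planar graph. By the Four Color Theorem, every patch thus admits some member of $\Phi$. This settles the case $k = 3$.

We will use the following consequence of planarity. Suppose that, in a coloring of $H$, the cycle consists of four non-empty arcs that are colored alternately from the two pairs of a pairing. Each arc lies within one chain, and at least one of the two pairs of opposite arcs does not lie in a common chain. For such a pair, we can swap either of its arcs without changing the rest of the cycle.

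Let $k = 4$. The colorings are $T = 1212$, $A = 1213$, $B = 2131$, and $N = 1234$. The two identifications admit $\{T,A\}$ and $\{T,B\}$, and the two chords admit $\{N,A\}$ and $\{N,B\}$. Since $\Phi$ meets all four sets, it either contains one of them or equals $\{T,N\}$ or $\{A,B\}$. But the pairing $13|24$ turns $T$ into $A$ or $B$, and the pairing $14|23$ turns $A$ into $T$ or $N$. So the last two options are impossible.

Let $k = 5$, with indices modulo five. The colorings are $P_i$, which uses three colors and gives $v_i$ a color of its own, and $Q_i$, which uses four colors and gives $v_{i-1}$ and $v_{i+1}$ the same color. Applying the pairings $12|34$ and $13|24$ to $P_0 = 12323$, and the pairing $13|24$ to $Q_2 = 12324$, gives
\begin{align*}
P_0 \in \Phi &\implies P_1 \in \Phi \text{ or } Q_2 \in \Phi,\\
P_0 \in \Phi &\implies P_4 \in \Phi \text{ or } Q_3 \in \Phi,\\
Q_2 \in \Phi &\implies P_4 \in \Phi \text{ or } Q_0 \in \Phi.
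\end{align*}
The patch with a new vertex admits exactly $P_0, \dots, P_4$. So $\Phi$ contains at least one of these, and we are done if it contains all of them. Otherwise, after rotating the indices, $P_0 \in \Phi$ and $P_1 \notin \Phi$. Then $Q_2 \in \Phi$. If $P_4 \in \Phi$, identify $v_1$ and $v_3$; this admits $\{P_0, P_4, Q_2\}$. If $P_4 \notin \Phi$, then $Q_3, Q_0 \in \Phi$, and we add the chords $v_0v_2$ and $v_0v_3$; this admits $\{P_0, Q_0, Q_2, Q_3\}$.
\end{proof}

\begin{proof}[Proof of \cref{p:cycles}]
Let $m = \Omega(n)$ be the number of cycles. They cut the sphere into $m+1$ \emph{areas}. The areas are the nodes of a tree whose edges are the cycles, and we can compute this tree with a search in the dual of $G$.

Let $K = 2 + 3 \cdot 2^{4^{10}}$. A \emph{disc} is a leaf of the tree. A \emph{stack} is a path with $K$ edges whose inner nodes have degree two; its faces are those of its inner nodes. If there are $\lambda$ discs, then the tree consists of at most $2\lambda$ maximal paths whose inner nodes have degree two. Cutting these greedily gives at least $m/K - 2\lambda$ edge-disjoint stacks. Hence we have $\Omega(n)$ discs or $\Omega(n)$ stacks. As $G$ has fewer than $2n$ faces, half of them have at most a suitable constant number of faces. We list the discs and the stacks that are this small, and continue with the longer list.

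\emph{Discs.} For each disc, find a patch as in \cref{p:patch} by brute force, and replace the inside of the disc by this patch. Since the cycle is obstructing, the number of vertices decreases. Since the cycles are induced and vertex-disjoint, no loops arise. A coloring of the resulting graph $G'$ extends to each original disc in constant time.

\emph{Stacks.} Let $C_1, \dots, C_K$ be the nested cycles of a stack, and number the vertices of each of them in the same rotational direction. For $i \ge 2$, the \emph{type} of $C_i$ consists of its length and the set of colorings of $C_1 \cup C_i$ that extend to the part of $G$ between these two cycles. There are at most $3 \cdot 2^{4^{10}}$ types. So two cycles $C_i$ and $C_j$ with $2 \le i < j$ have the same type, and we can find them in constant time. Delete all vertices and edges strictly between $C_i$ and $C_j$, and identify these two cycles according to their numberings. The graph remains plane and loopless, and loses at least three vertices. Doing this for each stack gives $G'$.

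A coloring of $G'$ induces a coloring of $C_1 \cup C_i$ that extends to the part between $C_1$ and $C_i$. As the types are equal, the same colors on $C_1 \cup C_j$ extend to the part of $G$ between $C_1$ and $C_j$. We find such an extension by brute force. It only assigns colors to vertices strictly between $C_1$ and $C_j$, so different stacks do not interfere.
\end{proof}

\end{document}
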